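\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\title{Computability of the packing measure of self-similar sets without strong separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Llorente and Mor\'an gave an algorithm that converges to the packing measure
of a self-similar set under the strong separation condition. We give one that
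converges for every self-similar set of positive Hausdorff measure in its
dimension, overlaps allowed. Under the open set condition a version of their
density algorithm suffices, and for systems of finite type it converges
exponentially fast. Two examples show that the natural further extensions are
false. There are eight similitudes of the line, with computable coefficients
and the open set condition, whose attractor has non-computable packing
measure. Thus the open set condition does not yield error bounds. Moreover, no
algorithm converges to the packing measure of all self-similar sets.
\end{abstract}

\section{Introduction and definitions}

Let $\Psi=\{f_1,\dots,f_N\}$ be contracting similitudes of $\R^n$ whose
attractor $E=\bigcup_i f_i(E)$ is not a point, and let $s=\dim_H E$. We ask
whether the packing measure $P^s(E)$ can be obtained from $\Psi$ by an
algorithm. The answer depends on how the pieces $f_i(E)$ meet. The
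\emph{strong separation condition} (SSC) says that they are disjoint. The
weaker \emph{open set condition} (OSC) asks for a non-empty bounded open set
$\cO$, called feasible, whose images $f_i(\cO)$ are disjoint subsets of $\cO$.
The Hausdorff measure $H^s(E)$ is always finite \cite{F89}, and $E$ is an
\emph{$s$-set} if it is positive. This is so under the OSC \cite{H}, under the
weak separation property \cite{Z}, and whenever $E$ has positive Lebesgue
measure. For an $s$-set we put
\[
 \mu=\frac{H^s|_E}{H^s(E)},\qquad h(B)=\frac{|B|^s}{\mu(B)}\quad(B\in\cB),
\]
where $\cB$ is the family of open balls centered in $E$ and $|\cdot|$ is the
diameter.

Mor\'an \cite{Mo} showed that under the OSC, $P^s(E)$ is the supremum of $h$
over the balls inside a feasible open set that meets $E$. Under the SSC,
Llorente and Mor\'an \cite{LM} turned this formula into an algorithm, and their
main theorem is that it converges. With Mera they then bounded its error by an
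explicit multiple of $r_{\max}^k$, where $r_{\max}$ is the largest contraction
ratio and $k$ is the number of iterations \cite{LMM1}. The same authors treated
the connected Sierpinski gasket by means of its symmetries \cite{LMM2}. On the
line there are also exact results of Feng \cite{Fe}, when an interval is
feasible, and of Qiu \cite{Q}, for a class of Cantor sets with overlaps. The
general OSC case is posed as a problem in \cite{LMM1} and again in \cite{LMM3}.

Our starting point is a formula that involves no open set and allows overlaps.
We write $f_w$ for the composition of the maps indexed by a finite word $w$.

\begin{theorem}\label{formula}
If $E$ is an $s$-set, then
$\displaystyle P^s(E)=\sup_{B\in\cB}\ \inf_{w}\ h(f_wB)$.
\end{theorem}

This is proved in Section~\ref{secformula}. Section~\ref{secalg} describes two
algorithms. Algorithm~\ref{algosc} is a modification of the one in \cite{LM},
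and Algorithm~\ref{alggen} is a slower one that works with packings. Their only
input is $\Psi$. Neither is given an open set, a separation constant or the
dimension. Section~\ref{secconv} contains the proof of our main result.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(i)] If $E$ is an $s$-set, the output $p_k$ of Algorithm~\ref{alggen}
converges to $P^s(E)$.
\item[(ii)] If $\Psi$ satisfies the OSC, the output $m_k$ of
Algorithm~\ref{algosc} converges to $P^s(E)$, and $m_k\le P^s(E)$ for all
large $k$.
\item[(iii)] If $\Psi$ satisfies the OSC and is of finite type, then
$P^s(E)-m_k=O(r_{\max}^k)$, with a constant depending on $\Psi$.
\end{enumerate}
\end{theorem}

Finite type is defined in \eqref{ft} below. Part (iii) covers all systems with
the SSC and the Sierpinski gasket, and also the Sierpinski carpet, the Koch
curve and the Menger sponge.

One would like to have error bounds for every system with the OSC, and
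convergence for every self-similar set. In Section~\ref{secex} we prove that
both are impossible. A real number is \emph{computable} if a Turing machine,
given $k$, returns a rational within $2^{-k}$ of it.

\begin{theorem}\label{noncomp}
Let $r=2^{-12}$, let $\omega=\omega_0\omega_1\dots$ be a sequence of digits $1$
and $5$ in which $5$ occurs, and put $t_k=\sum_{j\ge0}\omega_{k+j}r^j$. The
eight similitudes
\begin{equation}\label{eight}
 rx,\qquad 1\pm rx,\qquad 5\pm rx,\qquad -7\pm rx,\qquad -7+r(x+t_0)
\end{equation}
satisfy the OSC, and only four points belong to more than one piece $f_i(E)$.
The dimension of $E$ is $1/4$ and
\begin{equation}\label{exact}
 P^{1/4}(E)=4\Bigl(2\sup_{k\ge0}t_k-4\Bigr)^{1/4}.
\end{equation}
For a suitable $\omega$, the number $t_0$ is computable and $P^{1/4}(E)$ is not.
\end{theorem}

For this set Algorithm~\ref{algosc} converges. However, no computable sequence
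approaches $P^{1/4}(E)$ with error $O(\varepsilon_k)$ for a computable
$\varepsilon_k\to0$, however slowly $\varepsilon_k$ decreases.

\begin{theorem}\label{noalg}
For $0<t<1/2$ let $K_t$ be the attractor of the maps $(x+a)/5$,
$a\in\{0,1,2,t\}$. For irrational $t$ its dimension is $s=\log4/\log5$. No
sequence of functions of $t$, each with at most countably many discontinuities,
converges to $P^s(K_t)$ outside a countable set. In particular, no algorithm
that reads the digits of $t$ produces a sequence converging to $P^s(K_t)$ for
every irrational $t$.
\end{theorem}

We close the introduction with notation and quoted results. Let
$M=\{1,\dots,N\}$, and let $M^*=\bigcup_{k\ge0}M^k$ be the set of words. The
ratio of $f_w$ is $r_w$, we put $E_w=f_w(E)$, and $r_{\min}=\min_i r_i$. All
balls $B(x,d)$ are open. We say that $\Psi$ is of \emph{finite type} if the set
of neighbor maps (cf.\ \cite{BG})
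\begin{equation}\label{ft}
 \mathcal N=\{f_u^{-1}f_v:\ u,v\in M^*,\ E_u\cap E_v\ne\emptyset,\
 r_{\min}\le r_v/r_u\le 1/r_{\min}\}
\end{equation}
is finite. This holds under the SSC. It also holds if $f_i(x)=(O_ix+a_i)/q$,
where $q\ge2$ is an integer and the $a_i$ lie in a lattice preserved by the
orthogonal maps $O_i$.

Let $P^s_\delta(E)$ be the supremum of $\sum|B_i|^s$ over disjoint families in
$\cB$ with radii at most $\delta$, and let
$P_0^s(E)=\lim_{\delta\to0}P^s_\delta(E)$. Closed balls would give the same
values. The packing measure is
$P^s(A)=\inf\{\sum P_0^s(A_i):A\subset\bigcup A_i\}$. By Feng, Hua and Wen
\cite{FHW},
\begin{equation}\label{fhw}
 P^s(A)=P^s_0(A)\quad\text{if $A$ is compact and }P_0^s(A)<\infty.
\end{equation}
By Farkas and Fraser \cite[Section~3]{FF}, a self-similar $s$-set is Ahlfors
regular: there is $C$ such that, for $x\in E$,
\begin{equation}\label{ahl}
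 \mu(B(x,d))\le Cd^s\quad(d>0),\qquad \mu(B(x,d))\ge C^{-1}d^s\quad(0<d\le1).
\end{equation}
Under the OSC we have $\sum_i r_i^s=1$ and $\mu=\sum_i r_i^s\,\mu\circ f_i^{-1}$
\cite{H}, and some feasible open set meets $E$ \cite{Sc}.

Let $z$ be the fixed point of $f_1$. In Sections~\ref{secformula}--\ref{secconv}
we assume $|E|\le1$. This can be arranged by a change of scale, because
$|E|\le2\max_i|f_i(z)-z|/(1-r_{\max})$.

\section{The packing measure of self-similar $s$-sets}\label{secformula}

Let $E$ be an $s$-set and put $\Lambda=\sup_{B\in\cB}\inf_w h(f_wB)$. By
\eqref{ahl}, $0<\Lambda<\infty$. The first lemma is a quantitative form of
Mor\'an's idea of tiling $E$ by copies of one ball \cite{Mo}. Its point is that
$\varepsilon$ does not depend on $\delta$.

\begin{lemma}\label{tiling}
For each $\lambda\in(0,\Lambda)$ there is $\varepsilon>0$ with the following
property. For every $\delta\in(0,1]$ there are finitely many disjoint balls
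$B_i\in\cB$, with radii in $[\varepsilon\delta,\delta]$, such that
$\sum|B_i|^s\ge\lambda$.
\end{lemma}

\begin{proof}
Choose $B=B(x,d)\in\cB$ and $\eta\in(0,1)$ such that
$(1-\eta)^{s+1}h(f_wB)\ge\lambda$ for all $w$. Replacing $B$ by one of its
images, we may assume $d\le1$. Put
\[
 B^-=B(x,(1-\eta)d),\qquad \gamma=\eta d\,r_{\min}/2,\qquad
 \rho_j=\delta\gamma^j .
\]
We select words in rounds $j=1,2,\dots$, starting from $U_0=E$. In round $j$,
take a maximal set $Y_j\subset U_{j-1}$ with mutual distances at least
$4\rho_j$. For each $y\in Y_j$ select a word $w$ with $y\in E_w$ and
$r_{\min}\rho_j<r_w\le\rho_j$. Let $U_j$ be what remains of $U_{j-1}$ after the
corresponding balls $f_wB$ are removed.

If $w$ is selected for $y\in Y_j$, then $f_wB\subset B(y,2\rho_j)$. So the balls
of one round are disjoint. If $v$ was selected in a round $i<j$, then
$y\notin f_vB$, whence
\[
 \dist(y,f_vB^-)\ge\eta d\,r_v>2\rho_{i+1}\ge2\rho_j .
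\]
Thus the smaller balls $f_wB^-$ of all rounds are pairwise disjoint.

By maximality and \eqref{ahl}, $\mu(U_{j-1})\le C(4\rho_j)^s\#Y_j$. The smaller
balls of round $j$ therefore have total mass at least
\[
 C^{-1}\bigl((1-\eta)d\,r_{\min}\rho_j\bigr)^s\,\#Y_j\ \ge\ c\,\mu(U_{j-1}),
\]
where $c>0$ is independent of $j$ and $\delta$. Summing over $J$ rounds gives
$cJ\mu(U_J)\le1$. Fix $J\ge1/(c\eta)$. The words selected in the first $J$
rounds then satisfy $\sum\mu(f_wB)\ge1-\eta$, and so
\[
 \sum|f_wB^-|^s=(1-\eta)^s\sum h(f_wB)\,\mu(f_wB)\ge\lambda .
\]
We may take $\varepsilon=(1-\eta)d\,r_{\min}\gamma^J$.
\end{proof}

For the upper bound we magnify $E$ along words that make balls nearly as heavy
as possible. Extremal words of this kind go back to \cite{BG,Sc}.

\begin{proof}[Proof of Theorem~\ref{formula}]
Lemma~\ref{tiling} gives $P^s_0(E)\ge\Lambda$. By \eqref{fhw} it remains to show
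that $P_0^s(E)\le\Lambda$.

Consider the balls with rational radius and center in a fixed countable dense
subset of $E$. List them as $B_1,B_2,\dots$, each appearing infinitely often.
Let $w_0$ be the empty word. Given $w_{j-1}$, apply the definition of $\Lambda$
to the ball $f_{w_{j-1}}B_j$. This gives a word $w_j=v_jw_{j-1}$ with
\begin{equation}\label{heavy}
 h(f_{w_j}B_j)\le\Lambda+1/j .
\end{equation}
The sets $F_j=f_{w_j}^{-1}(E)$ increase, because $E\subset f_{v_j}^{-1}(E)$, and
$F_0=E$. Define a Borel measure by
\[
 \nu(A)=\frac{H^s\bigl(A\cap\bigcup_jF_j\bigr)}{H^s(E)}
 =\sup_j\ r_{w_j}^{-s}\,\mu(f_{w_j}A).
\]
Then $\nu(E)=1$, and $\nu$ is finite on bounded sets by \eqref{ahl}.

By \eqref{heavy}, $|B_j|^s\le(\Lambda+1/j)\,\nu(B_j)$. Hence
$|B|^s\le\Lambda\nu(B)$ for every listed ball and, by approximation from inside,
for every $B\in\cB$. It follows that
\[
 P_\delta^s(E)\le\Lambda\,\nu\{x:\dist(x,E)\le\delta\}.
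\]
As $\delta\to0$ the right side tends to $\Lambda\nu(E)=\Lambda$.
\end{proof}

Under the OSC the infimum in Theorem~\ref{formula} can be dropped for suitable
balls. Call $W\in\cB$ a \emph{window} if
\begin{equation}\label{window}
 f_{iu}(W)\cap E_j=\emptyset\qquad
 \text{for all $u\in M^*$ and all $i\ne j$ in $M$}.
\end{equation}
The images $f_wW$ of a window are windows, and so are the balls of $\cB$
contained in it. Part (i) of the next lemma is a form of the criterion of Bandt,
Hung and Rao \cite{BHR}, and part (ii) recovers Mor\'an's formula.

\begin{lemma}\label{windows}\leavevmode
\begin{enumerate}
\item[(i)] A system satisfies the OSC if and only if it has a window. In that
case some ball $B(f_w(z),r_w)$ is a window.
\item[(ii)] If $W$ is a window, then $h(f_wW)=h(W)$ for all $w$, and
\[
 P^s(E)=\sup\{h(B):B\in\cB,\ B\subset W\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cO$ be a feasible open set meeting $E$. If $w$ is a long prefix of an
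address of a point of $\cO\cap E$, then $B(f_w(z),r_w)\subset\cO$. This ball is
a window, since $f_{iu}(\cO)\subset f_i(\cO)$ is disjoint from
$f_j(\overline{\cO})\supset E_j$.

Conversely, let $W=B(y,\rho)$ be a window and put $W'=B(y,\rho/2)$. Suppose that
$f_{iu}W'$ meets $f_{jv}W'$, with $i\ne j$ and, say, $r_{iu}\ge r_{jv}$. Then
$f_{jv}(y)\in f_{iu}(W)\cap E_j$, which is impossible. So $\bigcup_wf_wW'$ is
feasible.

(ii) By \eqref{window} and the invariance of $\mu$, we have
$\mu(f_{iu}W)=r_i^s\mu(f_uW)$. The first assertion follows by induction. It
applies to every $B\in\cB$ inside $W$, so $h(B)\le P^s(E)$ for those balls by
Theorem~\ref{formula}. On the other hand, every ball of $\cB$ has an image
$f_wB$ inside $W$. Theorem~\ref{formula} now gives the reverse inequality.
\end{proof}

\section{Description of the algorithms}\label{secalg}

\subsection{Systems with the OSC}

As in \cite{LM}, we maximize a discrete version of $h$. The interval of
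admissible radii used there comes from the gap between the pieces, so it is no
longer available. We replace it by a window. Condition \eqref{window} involves
infinitely many words, but its failure is detected at a finite stage, and this
will be enough. We also subtract the mesh from each radius, so that poorly
resolved balls cannot produce spurious maxima.

\begin{algorithm}\label{algosc}
\emph{Input:} $\Psi$ and $k\ge1$.
\begin{enumerate}
\item \textbf{Discretization.} Solve $\sum r_i^s=1$. Put $\ell_k=r_{\max}^k$ and
\[
 A_k=\{f_w(z):w\in M^k\},\qquad \mu_k=\sum_{w\in M^k}r_w^s\,\delta_{f_w(z)} .
\]
\item \textbf{Choice of a ball.} Order the words $w$ by length and then
lexicographically. Let $W_k$ be the first ball $W=B(f_w(z),r_w)$ such that
$f_{iu}(W)\cap f_j(A_k)=\emptyset$ for all $i\ne j$ and all $u$ of length at
most $k$.
\item \textbf{List of radii.} For $x\in A_k\cap W_k$ let
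$D(x)=\dist(x,\R^n\setminus W_k)$. List $D(x)$ and the distances $|x-y|$,
$y\in A_k$, that lie in $(0,D(x))$.
\item \textbf{Output.} Return
\begin{equation}\label{mk}
 m_k=\max_{x,d}\ \frac{\bigl(2(d-\ell_k)_+\bigr)^s}{\mu_k(B(x,d))},
\end{equation}
where $x\in A_k\cap W_k$, $d$ is in the list of $x$, and $a_+=\max(a,0)$. If
there is no such $x$, return $0$.
\end{enumerate}
\end{algorithm}

Step 2 terminates by Lemma~\ref{windows}(i). The denominator in \eqref{mk} does
not change when $d$ is increased to the next listed value. So the maximum is the
same as the one over all $d\in(0,D(x)]$.

\subsection{General case}

With overlaps, $s$ need not be the similarity dimension and $\mu$ need not be a
self-similar measure. The second algorithm estimates $s$ by counting and does
not use $\mu$.

\begin{algorithm}\label{alggen}
\emph{Input:} $\Psi$ and $k\ge1$.
\begin{enumerate}
\item \textbf{Discretization.} Find a finite set $X_k\subset2^{-k}\mathbb Z^n$
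within Hausdorff distance $e_k=2n2^{-k}$ of $E$. It suffices to round the points
of $A_l$, where $r_{\max}^l\le2^{-k}$.
\item \textbf{Dimension.} Put $s_k=k^{-1}\log_2\#X_k$.
\item \textbf{Output.} Return the maximum $p_k$ of $\sum(2d_i)^{s_k}$ over all
disjoint families of balls $B(x_i,d_i)$ with $x_i\in X_k$ and
$d_i\in\{1/k^2,2/k^2,\dots,k/k^2\}$.
\end{enumerate}
\end{algorithm}

Step 3 is a finite search in which disjointness is decided in rational
arithmetic. We make no claim that it is efficient.

\section{Convergence of the algorithms}\label{secconv}

Call a window $B$ \emph{optimal} if $h(B)=P^s(E)$. The rate in
Theorem~\ref{main}(iii) comes from the existence of such a ball.

\begin{lemma}\label{optimal}
If $\Psi$ satisfies the OSC and is of finite type, then every window contains an
optimal one.
\end{lemma}

\begin{proof}
Put $b=1/r_{\min}$ and $V=\{x:\dist(x,E)<b\}$. For $0<d<1$ let $\Gamma_d$ be the
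set of words $u$ with $r_u\le d$ whose proper prefixes all have ratio greater
than $d$. For $u\in\Gamma_d$ put
\[
 T(u,d)=\{f_u^{-1}f_v:\ v\in\Gamma_d,\ E_v\cap f_u(V)\ne\emptyset\}.
\]

We first show that all these sets lie in one finite set. Take $u,v$ as in the
definition. Build them letter by letter from two empty words, always extending
the prefix of larger ratio (either one in case of a tie). The process ends at
$(u,v)$, and the quotient of the two ratios stays in $[1/b,b]$. If $E_u$ meets
$E_v$, then $f_u^{-1}f_v\in\mathcal N$. Otherwise let $(u',v')$ be the first pair
with $E_{u'}\cap E_{v'}=\emptyset$. The map $f_{u'}^{-1}f_{v'}$ has the form
$f_i^{-1}g$ or $gf_i$ with $g\in\mathcal N$, so there are finitely many
possibilities for it. Hence there is $c>0$, depending only on $\Psi$, such that
\[
 c\,r_{u'}\le\dist(E_{u'},E_{v'})\le\dist(E_u,E_v)\le bd .
\]
Since $r_{v'}\le br_{u'}$ and $r_u,r_v>d/b$, the words $u,v$ extend $u',v'$ by a
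bounded number of letters. This proves the claim.

We have $\mu=\sum_{v\in\Gamma_d}r_v^s\,\mu\circ f_v^{-1}$, and the maps $f_v$ in
this sum are distinct by the OSC. Writing $r_g$ for the ratio of $g$, we get
\begin{equation}\label{type}
 r_u^{-s}\mu(f_uA)=\sum_{g\in T(u,d)}r_g^s\,\mu(g^{-1}A)
 \qquad\text{for Borel }A\subset V .
\end{equation}

Let $W=B(y,\rho)$ be a window, where we may assume $\rho<1$. By
Lemma~\ref{windows} there are balls $B(x_j,d_j)\in\cB$ inside
$B(y,\rho/(b+2))$ on which $h$ tends to $P^s(E)$. Choose $u_j\in\Gamma_{d_j}$
with $x_j\in E_{u_j}$. Then $f_{u_j}(V)\subset W$. Also
$B(x_j,d_j)=f_{u_j}B(y_j,a_j)$ with $y_j\in E$ and $1\le a_j\le b$, so that
$B(y_j,a_j)\subset V$. Passing to a subsequence, we may assume that $T(u_j,d_j)$
is constant and that $(y_j,a_j)\to(y_0,a_0)$. By \eqref{type},
\[
 h(f_{u_1}B(y_j,a_j))=h(B(x_j,d_j))\longrightarrow P^s(E).
\]
The measure of an open ball is lower semicontinuous in its center and radius.
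Therefore $h(f_{u_1}B(y_0,a_0))\ge P^s(E)$. This ball lies in
$f_{u_1}(V)\subset W$, so it is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The balls $B(x,2e_k)$, $x\in X_k$, cover $E$ with bounded overlap. By
\eqref{ahl} each has mass comparable to $2^{-ks}$. So $\#X_k$ is comparable to
$2^{ks}$, and $s_k-s=O(1/k)$. Thus $(2d)^{s_k-s}\to1$ uniformly for
$k^{-2}\le d\le k^{-1}$, and we may replace $s_k$ by $s$ in the definition of
$p_k$.

A ball $B(x_i,d_i)$ allowed in step 3 contains a ball of $\cB$ of radius
$d_i-e_k\ge(1-k^2e_k)d_i$. Since $k^2e_k\to0$, we obtain
$\limsup p_k\le P_0^s(E)=P^s(E)$.

Now let $0<\lambda<P^s(E)=\Lambda$, and apply Lemma~\ref{tiling} with
$\delta=1/k$. Each ball of the resulting family has a radius
$d\in[\varepsilon/k,1/k]$. For large $k$ it contains a ball allowed in step 3
whose radius is at least
\[
 d-e_k-k^{-2}\ge\bigl(1-\varepsilon^{-1}(ke_k+k^{-1})\bigr)\,d .
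\]
As $\varepsilon$ is independent of $k$, this gives $\liminf p_k\ge\lambda$.

(ii) Let $W$ be the first window among the balls examined in step 2. It passes
the test for every $k$. The sets $A_k$ increase to a dense subset of $E$, and the
balls are open. So each of the finitely many earlier candidates fails the test
for all large $k$. Hence $W_k=W$ from some $k_0$ on.

As in \cite{LMM1}, we compare $\mu$ with $\mu_k$ by changing the radius. For
$w\in M^k$, the set $E_w$ lies within distance $\ell_k$ of $f_w(z)$. Since
$\mu=\sum_{w\in M^k}r_w^s\,\mu\circ f_w^{-1}$, we have for $d>\ell_k$
\begin{equation}\label{compare}
 \mu(B(x,d-\ell_k))\le\mu_k(B(x,d))\le\mu(B(x,d+\ell_k)).
\end{equation}
Let $k\ge k_0$. By the first inequality, each non-zero quotient in \eqref{mk} is
at most $h(B(x,d-\ell_k))$. This is at most $P^s(E)$ by Lemma~\ref{windows}.

Next take $B=B(x,d)\in\cB$ inside $W$ with $d>3\ell_k$, and choose $x'\in A_k$
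with $|x-x'|\le\ell_k$. Then $B(x',d-\ell_k)\subset B$. The second inequality in
\eqref{compare} gives $\mu_k(B(x',d-2\ell_k))\le\mu(B)$. Therefore
\begin{equation}\label{error}
 (1-3\ell_k/d)^s\,h(B)\le m_k\le P^s(E).
\end{equation}
Let $k\to\infty$ and take the supremum over $B$. Lemma~\ref{windows} shows that
$m_k\to P^s(E)$.

(iii) Apply \eqref{error} to an optimal ball inside $W$, which exists by
Lemma~\ref{optimal}.
\end{proof}

\begin{corollary}\label{comp}
Let $\Psi$ satisfy the OSC and have computable coefficients. Then $P^s(E)$ is
the supremum of a computable sequence. If there is an optimal window, and in
particular if $\Psi$ is of finite type, then $P^s(E)$ is computable.
\end{corollary}

\begin{proof}
Fix a window $W=B(f_w(z),r_w)$ and use it in place of $W_k$. Then \eqref{error}
holds for every $k$, so it suffices to check that $m_k$ is computable uniformly
in $k$. For $x\in A_k$ and non-empty $I\subset M^k$, let $d_I(x)$ be the least of
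$\dist(x,\R^n\setminus W)$ and the numbers $|x-f_v(z)|$, $v\in M^k\setminus I$.
Then
\[
 m_k=\max_{x,I}\ \frac{\bigl(2(d_I(x)-\ell_k)_+\bigr)^s}{\sum_{v\in I}r_v^s}.
\]
This is a finite maximum of computable continuous functions of the coefficients.
\end{proof}

\begin{remark}
Step 2 of Algorithm~\ref{algosc} does not need exact arithmetic either. One may
reject a ball only when a violation is certified at precision $2^{-k}$. Windows
are then never rejected, and every other ball is rejected for all large $k$. The
proof uses nothing more.
\end{remark}

\section{Examples}\label{secex}

We now drop the normalization $|E|\le1$. The results we use from
Section~\ref{secformula} are invariant under a change of scale.

\subsection{A Cantor set with the OSC and non-computable packing measure}

In the system \eqref{eight}, every piece other than $rE$ has another piece
attached at its image of $0$. The attachment made by the last map is seen with
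offsets $t_0,t_1,t_2,\dots$ at successive scales. The integers are chosen so that
the emptiest balls measure these offsets.

\begin{proof}[Proof of Theorem~\ref{noncomp}]
Put $L=7/(1-r)$. The maps send $[-L,L]$ into itself, and one finds
\[
 \min E=-L,\qquad \max E=5+rL=L-2,\qquad t_k=\omega_k+rt_{k+1}\in(1,5.01).
\]

\emph{Step 1: blocks.} Consider the following families of isometries, which we
call \emph{patterns}:
\[
 \cS=\{x,\ -x\},\qquad \cT_k=\{x,\ -x,\ x+t_k\}\quad(k\ge0).
\]
A \emph{block} is a family $g\cX=\{g\circ\phi:\phi\in\cX\}$, where $\cX$ is a
pattern and $g$ a similitude. Its \emph{support} is
$\bigcup_{\phi\in\cX}g\phi(E)$. The support of a pattern lies in $(-11,11)$.

We claim that the maps $\phi\circ f_i$, with $\phi\in\cX$ and $i\in M$, split into
blocks of ratio $r$. We call these the \emph{children} of $\cX$. Each lies near
an integer, its \emph{site}.
\begin{itemize}
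\item The map $\phi(x)=x$ yields blocks of pattern $\cS$ at $1$ and $5$, a block
of pattern $\cT_0$ at $-7$, and the single map $rx$.
\item The map $\phi(x)=-x$ yields the mirror images of these. The two single maps
$\pm rx$ form a block of pattern $\cS$ at $0$.
\item The map $\phi(x)=x+t_k$, if present, yields blocks of pattern $\cS$ at
$\omega_k+1$ and $\omega_k+5$, a block of pattern $\cT_0$ at $\omega_k-7$, and
the single map $\omega_k+r(x+t_{k+1})$. This map joins the block at $\omega_k$
and changes its pattern to $\cT_{k+1}$.
\end{itemize}
This proves the claim. The sites are as follows.
\[
\begin{array}{l|l}
 \text{pattern}&\text{sites of the children}\\ \hline
 \cS&0,\ \pm1,\ \pm5,\ \pm7\\
 \cT_k,\ \omega_k=1&0,\ \pm1,\ \pm5,\ \pm7,\ \ 2,\ 6,\ -6\\
 \cT_k,\ \omega_k=5&0,\ \pm1,\ \pm5,\ \pm7,\ \ 6,\ 10,\ -2
\end{array}
\]
In each row the sites are distinct, and every site except $10$ has another one
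within distance $2$. The support of a child lies at distance less than $20r$ from
its site, and $40r<1/100$.

Start from $\cS$ and iterate. The maps $\pm f_w$, indexed by a sign and a word
$w\in M^m$, are partitioned into blocks of ratio $r^m$, the blocks of
\emph{generation} $m$. Supports are nested. So different blocks of generation
$m\ge1$ have supports at distance at least $0.99\,r^{m-1}$.

\emph{Step 2: separation.} Let $W=B(-7,1/2)$. Its center is in $E$, because
$0\in E$. For $\phi\in\cX$, the child located near $\phi(-7)$ consists only of
maps $\phi\circ f_i$. Hence $\phi(W)\cap\psi(E)=\emptyset$ for distinct
$\phi,\psi\in\cX$. Together with the distance between blocks, this gives
$f_w(W)\cap E_v=\emptyset$ for distinct words $w,v$ of equal length. So $W$ is a
window, and the OSC holds by Lemma~\ref{windows}. Since $8r^{1/4}=1$, we have
$s=1/4$.

The description of the children also gives $E\cap(-E)=r\bigl(E\cap(-E)\bigr)$.
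Likewise the sets $Q_k=(E+t_k)\cap(E\cup(-E))$ satisfy $Q_k=\omega_k+rQ_{k+1}$.
Thus $E\cap(-E)=\{0\}$ and $Q_0\subset\{t_0\}$, and the pieces meet only at $1$,
$5$, $-7$ and $-7+rt_0$.

Put $\mu_\cX=\sum_{\phi\in\cX}\mu\circ\phi^{-1}$. A child of $\cX$ has
$\mu_\cX$-mass $2/8$ if its pattern is $\cS$, and $3/8$ otherwise. As $W$ misses
$-E$, for every Borel set $A\subset W$ and every $m\ge0$ we have
\begin{equation}\label{blocks}
 \mu(A)=\mu_\cS(A)=r^{ms}\sum_{g\cX}\mu_\cX(g^{-1}A),
\end{equation}
where the sum runs over the blocks of generation $m$. Let $D=\sup_kt_k-2$, so
that $3<D<3.01$. We must show that $P^s(E)=4(2D)^s$.

\emph{Step 3: lower bound.} Suppose $\omega_k=5$, and let
$B=B(L-2+t_k,\ t_k-2)$. Its center is $\max(E+t_k)$ and its left endpoint is $L$.
It contains the child of $\cT_k$ at $10$ and misses the others. So
$\mu_{\cT_k}(B)=1/4$.

The block of generation $1$ at $-7$ has a descendant $g\cT_k$ of generation $k+1$
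(itself, if $k=0$). The ball $gB$ is centered in $E$ and has radius less than
$4r^{k+1}$. It lies in $W$ and misses the other blocks of generation $k+1$. By
\eqref{blocks}, $h(gB)=4(2t_k-4)^s$. Lemma~\ref{windows} now gives
$P^s(E)\ge4(2D)^s$.

\emph{Step 4: upper bound.} Take a ball of $\cB$ inside $W$. Write its radius as
$dr^m$, with $m\ge0$ and $40r<d\le40$. Write its center as $g(x)$, where $g\cX$
is a block of generation $m$ and $x$ is in the support of $\cX$. By
\eqref{blocks} and Lemma~\ref{windows}, it suffices to prove
\begin{equation}\label{mass}
 \mu_\cX(B(x,d))\ge\tfrac14\,(d/D)^{1/4}.
\end{equation}

The ball $B(x,d)$ contains the child in which $x$ lies. So \eqref{mass} holds if
$d\le D$. It also holds if the ball contains two children, because $d/D<16$. By
the table, this is the case when $d>D$ and the site of $x$ is not $10$. It is
also the case when that site is $10$ and $d\ge4$.

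In the remaining case $\cX=\cT_k$, the site of $x$ is $10$, and $d=D+e$ with
$0<e<1$. Here $L<x\le L-2+t_k\le L+D$, so $B(L,e)\subset B(x,d)$. Choose $j\ge1$
with $16r^j\le e<16r^{j-1}$. Since $L\in-E$ and $|E|<16$, some set $-E_w$ with
$w\in M^j$ lies in $B(L,e)$. It contributes mass
\[
 r^{j/4}>(re/16)^{1/4}=e^{1/4}/16
\]
in addition to that of the child at $10$. Consequently
\[
 4\mu_\cX(B(x,d))\ge1+\frac{e^{1/4}}4\ge1+\frac e{4D}
 \ge\Bigl(1+\frac eD\Bigr)^{1/4}.
\]
This proves \eqref{mass}, and with it \eqref{exact}.

\emph{Step 5: choice of $\omega$.} We adapt Specker's construction of a
computable sequence with non-computable supremum \cite{Sp}. Let
$Z\subset\{1,2,\dots\}$ be the halting set, and let $Z_m$ be the part of it
enumerated in $m$ steps. Let $c_i$ be the word $5151$ if $i\in Z$, and $1151$
otherwise. Define $c_i^m$ in the same way from $Z_m$. Put
\[
 \alpha=551\,c_1c_2c_3\cdots,\qquad u_m=551\,c_1^m\cdots c_m^m\,111,\qquad
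 \omega=u_1u_2u_3\cdots .
\]
The sequence $\omega$ is computable, and hence so is $t_0$.

The word $55$ occurs in $\omega$ only at the start of some $u_m$. So a tail of
$\omega$ that starts elsewhere is lexicographically smaller than $\alpha$. A tail
that starts with $u_m$ is also smaller. Indeed, each digit of $u_m$ is at most
the corresponding digit of $\alpha$, and the last one is strictly smaller. These
latter tails converge to $\alpha$ as $m\to\infty$. The map
$\xi\mapsto\sum_{j\ge0}\xi_jr^j$ on $\{1,5\}^{\mathbb N}$ is continuous and
strictly increasing for the lexicographic order. Thus
\[
 \sup_kt_k=\sum_{j\ge0}\alpha_jr^j .
\]
Two sequences that first differ at place $j$ have sums at least $3r^j$ apart. By
\eqref{exact}, a machine computing $P^{1/4}(E)$ would therefore compute $\alpha$
and decide $Z$. This is impossible.
\end{proof}

\begin{remark}
By Corollary~\ref{comp}, this set has no optimal window. For the Hausdorff
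measure, an example with the OSC in which the extremal density is not attained is
due to Ayer and Strichartz \cite{AS}.
\end{remark}

\subsection{A family on which no algorithm converges}

Theorem~\ref{noalg} combines two known phenomena. Peres, Simon and Solomyak
\cite{PSS} used transversality to obtain positive packing measure for almost
every parameter in families with overlaps. Orponen \cite{O} used lacunary
parameters to obtain zero packing measure without exact overlaps. We need the
first with a uniform lower bound and the second on a dense set, in the same
family. The lemma below adapts their ideas to this end.

Let $s=\log4/\log5$ and $M=\{0,1,2,*\}$, where the letter $*$ has the value $t$.
Give $M^{\mathbb N}$ the uniform product measure, and let $\mu_t$ be its image
under $\pi_t(\mathbf a)=\sum_{i\ge1}a_i5^{-i}$. The support of $\mu_t$ is
$K_t\subset[0,1/2]$. For $x\in K_t$ put
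\[
 \bar h(x)=\limsup_{d\to0}\frac{(2d)^s}{\mu_t(B(x,d))}.
\]
We use the density theorem for packing measure (\cite{SRT}; see also
\cite[Proposition~2.2]{F97}). For a Borel set $A\subset K_t$ and
$0<\lambda<\infty$, it says that $P^s(A)\ge\lambda\mu_t(A)$ if $\bar h\ge\lambda$
on $A$, and that $P^s(A)\le\lambda\mu_t(A)$ if $\bar h\le\lambda$ on $A$.

Suppose that $\mathbf a,\mathbf b$ have different first letters, and write
$\pi_t(\mathbf a)-\pi_t(\mathbf b)=\alpha+\beta t$. If one of these letters is
$*$, then $|\beta|\ge3/20$. Otherwise $|\alpha|\ge1/10$ and $|\beta|\le1/20$, so
that $|\alpha+\beta t|\ge3/40$. In both cases, with $\mathcal L$ denoting
Lebesgue measure,
\begin{equation}\label{trans}
 \mathcal L\{t\in(0,1/2):|\pi_t(\mathbf a)-\pi_t(\mathbf b)|<\rho\}\le14\rho
 \qquad(\rho>0).
\end{equation}

\begin{lemma}\label{dichotomy}\leavevmode
\begin{enumerate}
\item[(i)] $P^s(K_t)\ge1$ for almost every $t\in(0,1/2)$.
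\item[(ii)] $P^s(K_t)=0$ for uncountably many $t$ in every subinterval of
$(0,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\mathbf 2^k$ for the letter $2$ repeated $k$ times. Call a word
$v\in M^l$, $l\ge1$, \emph{$k$-bad} if some $v'\in M^{l+k}$ with a different
first letter satisfies $|f_{v\mathbf 2^k}(0)-f_{v'}(0)|<5^{-l-k}$. Let
$\Sigma_k(t)$ be the sum of $4^{-l}$ over the $k$-bad words of all lengths $l$.
By \eqref{trans},
\[
 \int_0^{1/2}\Sigma_k(t)\,dt\le14\sum_{l\ge1}(4/5)^{l+k}=56\,(4/5)^k .
\]
So for almost every $t$ there is a $k$ with $\Sigma_k(t)\le1/2$. Fix such $t$
and $k$.

For each $l$, at least half of the words $w\in M^l$ have no $k$-bad suffix. For
such $w$, and $m=l+k$, we have
\[
 |f_{w\mathbf 2^k}(0)-f_v(0)|\ge5^{-m}\qquad
 \text{for all }v\in M^m\setminus\{w\mathbf 2^k\}.
\]
If the two words differ within the first $l$ letters, this follows by cancelling
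their common prefix. Otherwise it holds because $2$ exceeds every other digit by
at least $1$. As $K_t\subset[0,1/2]$, every $x\in f_{w\mathbf 2^k}(K_t)$
satisfies
\[
 \mu_t(B(x,5^{-m}/2))\le4^{-m}=(5^{-m})^s .
\]

For each $l$, a random sequence starts with such a word $w\mathbf 2^k$ with
probability at least $4^{-k}/2$. With positive probability it does so for
infinitely many $l$. Hence $G=\{\mathbf a:\bar h(\pi_t\mathbf a)\ge1\}$ has
positive probability. Since $\mu_t(f_aB)\ge\mu_t(B)/4$ for each letter $a$, we
have $\bar h(f_a(x))\le\bar h(x)$. So the shift maps $G$ into itself, and $G$ has
probability $1$ by ergodicity. The density theorem gives $P^s(K_t)\ge1$.

(ii) Every $t\in(0,1/2)$ has an expansion $t=\sum_{j\ge1}\epsilon_j5^{-j}$ with
$\epsilon_j\in\{0,\pm1,\pm2\}$. Put $J_l=\{j\le l:\epsilon_j\ne0\}$ and
$\kappa_l=1+\#J_l$. Every subinterval contains uncountably many $t$ having an
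expansion with $\kappa_l=o(\log l)$. Fix one of them.

Given $\mathbf a$ and $l$, call a position $i\le l$ \emph{switchable} if $a_i=*$
and $a_{i+j}=\max(0,-\epsilon_j)$ for all $j\in J_l$. In that case replace $a_i$
by $0$, and each of these $a_{i+j}$ by $\max(0,\epsilon_j)$. The point
$x=\pi_t(\mathbf a)$ moves by
\[
 5^{-i}\Bigl|\sum_{j>l}\epsilon_j5^{-j}\Bigr|\le5^{-l}/10 .
\]
So the first $l$ letters of the new sequence form a word $v$ with
$f_v(K_t)\subset B(x,5^{-l})$. This word first differs from $\mathbf a$ at $i$,
so different positions give different words. If $Y_l$ is the number of switchable
positions, then
\[
 \mu_t(B(x,5^{-l}))\ge Y_l\,4^{-l}.
\]

A position $i$ is switchable with probability $4^{-\kappa_l}$, and this event
depends only on the coordinates in $i+(\{0\}\cup J_l)$. A greedy choice gives at
least $l/\kappa_l^2$ positions for which these sets are disjoint. So, for large
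$l$, $Y_l$ dominates a binomial variable of mean at least $\sqrt l$. By
Chernoff's inequality, $Y_l\le\sqrt l/2$ has probability at most
$e^{-\sqrt l/8}$. By the Borel--Cantelli lemma $Y_l\to\infty$ almost surely.
Hence $\bar h=0$ almost everywhere with respect to $\mu_t$.

Finally, $\bar h$ is bounded on $K_t$, since $\mu_t(B(x,5^{-l}))\ge4^{-l}$ for
all $x\in K_t$. Applying the density theorem to $\{\bar h=0\}$ and to its
complement gives $P^s(K_t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noalg}]
Rapaport \cite{R} proved the following. If a system of similitudes of the line
has algebraic ratios and the maps $f_w$ are all distinct, then the dimension of
its attractor is the smaller of $1$ and the similarity dimension. In our family,
a relation $f_u=f_v$ with $u\ne v$ gives $\alpha+\beta t=0$ with $\alpha,\beta$
rational and not both zero, by the discussion before \eqref{trans}. So
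$\dim_HK_t=s$ for irrational $t$.

Suppose that functions $g_k$ as in the statement exist. Let $q_1,q_2,\dots$ be a
list containing all their discontinuities and all $t$ at which $g_k(t)$ does not
tend to $P^s(K_t)$. We construct nested non-degenerate compact intervals $I_j$
and indices $k_1<k_2<\cdots$ such that $q_j\notin I_j$ and
\[
 g_{k_j}>2/3\ \text{ on $I_j$ for even $j$},\qquad
 g_{k_j}<1/3\ \text{ on $I_j$ for odd $j$}.
\]
At stage $j$, Lemma~\ref{dichotomy} provides a point $t$ inside the previous
interval and outside the list, with $P^s(K_t)\ge1$ or $P^s(K_t)=0$ as required.
The desired inequality holds at $t$ for a large index $k_j$. By continuity it
holds on a small interval $I_j$ around $t$. A point of $\bigcap_jI_j$ is not in
the list, and yet $g_k$ diverges there. This is a contradiction.

The $k$th output of an algorithm depends on finitely many digits of $t$. It is
therefore constant near each irrational $t$, and the last assertion follows.
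\end{proof}

Two cases are not decided by these examples. The number $t_0$ in the last part of
Theorem~\ref{noncomp} is irrational, and the proof of Theorem~\ref{noalg} uses
sets of zero packing measure.

\begin{question}
Is $P^s(E)$ computable for every system with the OSC and rational coefficients?
Is there an algorithm that converges to $P^s(E)$ whenever $P^s(E)>0$?
\end{question}

\end{document}
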